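# Class numbers prime to ℓ under arbitrary local conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell\ge5$ be prime. We prove that infinitely many imaginary quadratic fields have class number prime to $\ell$ and arbitrarily prescribed completions at finitely many primes, including $2$ and $\ell$. This removes all the hypotheses from a theorem of Wiles. Our bounds for the first such field and for the number of such fields are independent of $\ell$. As a consequence, we determine all Ramanujan-type congruences for Hurwitz class numbers to moduli prime to $6$.

## 1. Introduction

For an imaginary quadratic field $K$, let $d_K,h_K,w_K,\chi_K$ denote its discriminant, class number, number of units and quadratic character.

Fix a finite set $S$ of primes. For each $q\in S$, fix an algebra $K_q$ that is either $\mathbb Q_q\times\mathbb Q_q$ or a quadratic field extension of $\mathbb Q_q$. Let $\mathcal F$ be the set of imaginary quadratic fields with $K\otimes\mathbb Q_q\cong K_q$ for all $q\in S$.

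**Problem.** Given an odd prime $\ell$, does $\mathcal F$ contain a field with $\ell\nmid h_K$?

The Cohen–Lenstra heuristics predict that it does. For $\ell=3$ this follows from the Davenport–Heilbronn theorem with local conditions [BV].

### Previous results for ℓ ≥ 5

* Hartung [Ha] found infinitely many fields when $S=\emptyset$. Kohnen and Ono [KO] found $\gg_\ell\sqrt X/\log X$ of them with $|d_K|\le X$.
* Horie [Ho] and Bruinier [Br] allowed local conditions, with $\ell$ restricted in terms of $S$.
* Wiles [Wi] found a field that is split, inert or ramified at prescribed odd primes, under three hypotheses:
  * no split prime is $\equiv-1\pmod\ell$;
  * no ramified prime is $\equiv1\pmod\ell$;
  * no inert prime is both $\equiv1\pmod\ell$ and $\equiv3\pmod4$.
* Beckwith [Be] obtained the Kohnen–Ono count under Wiles's hypotheses.
* Beckwith, Raum and Richter [BRR3] removed Wiles's first hypothesis when all the prescribed primes are odd and split.

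These are the strongest results I know. I recall them without access to the literature.

### New results

We may assume $2\in S$. Let $d_q$ be the discriminant of the maximal order of $K_q$, which is defined up to $\mathbb Z_q^{\times2}$. Put
$$M=4\prod_{q\in S}q^{1+v_q(d_q)},\qquad A=\frac{M^2}{8}\prod_{q\in S}\Big(1+\frac1q\Big).$$
Let $p_0$ be the least prime outside $S$.

**Theorem 1.** *For every family $\mathcal F$ and every prime $\ell\ge5$, the following hold.*

*(a) Some $K\in\mathcal F$ has $\ell\nmid h_K$ and $|d_K|\le Ap_0(p_0+1)$.*

*(b) There are $c,X_0>0$, depending on $\mathcal F$ but not on $\ell$, such that*
$$\#\{K\in\mathcal F:\ |d_K|\le X,\ \ell\nmid h_K\}\ge c\,\frac{\sqrt X}{\log X}\qquad(X\ge X_0).$$

This settles the Problem. The order of magnitude in (b) is that of Kohnen and Ono. What is new is that $\mathcal F$ is arbitrary and the bounds are uniform in $\ell$.

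Now let $H(n)$ be the Hurwitz class number. For $0\ne D\in\mathbb Z_p$, let $d$ be the discriminant of the maximal order of $\mathbb Q_p[x]/(x^2-D)$. Let $\chi=1,-1,0$ according as this algebra is split, an unramified field or a ramified field. Put
$$\lambda_p(D)=1+(p-\chi)\frac{p^k-1}{p-1},\qquad k=\frac{v_p(D)-v_p(d)}2 .$$
This is an integer. It vanishes exactly when $p=2$ and $D\equiv2,3\pmod 4$. The class number formula for orders reads
$$H(n)=\frac{2h_K}{w_K}\prod_p\lambda_p(-n),\qquad K=\mathbb Q(\sqrt{-n}),\quad n\ge1.\tag{1}$$

For $a,b\ge1$, let $T(a,b)$ consist of the odd primes $p$ with $v_p(b)<v_p(a)$, together with $2$ if $-b$ is not a square modulo $2^{v_2(a)}$.

**Theorem 2.** *Let $\gcd(m,6)=1$. Then $H(n)\equiv0\pmod m$ for all positive $n\equiv b\pmod a$ if and only if $m$ divides*
$$G(a,b)=\prod_{p\in T(a,b)}\lambda_p(-b).$$

For example, $G(27,9)=G(125,25)=5$ and $G(512,192)=22$. Examples and necessary conditions for prime moduli were given in [BRR1, BRR2, BRR3]. Theorem 2 is a complete classification, and it includes prime powers.

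### Method and credit

The key idea of Bringmann and Kane [BK] is that $U_p-pV_p$ kills the non-holomorphic part of Zagier's class number series. The result can then be sieved by congruence conditions and controlled by the valence formula. In §2 we do this modulo $\ell$ and let $p$ vary, as in [KO]. This reduces Theorem 1 to the non-vanishing of the sieved forms modulo $\ell$, which is supplied by the following statement.

**Proposition 3.** *For every family $\mathcal F$ and every prime $\ell\ge5$, some $K\in\mathcal F$ has $\ell\nmid h_K$.*

Its proof needs a further idea. The identities in [BK] express ternary representation numbers with congruence conditions through class numbers when a genus has one class. We work on a definite quaternion algebra and arrange a mod $\ell$ substitute for having one class: an eigenform congruent to no other (§§3–4).

The use of trace formulas for this problem goes back to [Ha, Ho, Wi]. The isolated eigenform is constructed by Ramakrishna's method [Ra], as developed by Taylor [Ta], Khare and Ramakrishna [KR], and Khare [Kh].

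## 2. Proposition 3 implies Theorem 1

Let $p\notin S$ be prime, so that $p$ is odd. Write $e(z)=e^{2\pi iz}$, and set $H(x)=0$ for $x\notin\mathbb Z$. By [BK, Lemma 2.6],
$$g(\tau)=\sum_{n\ge0}c(n)e(n\tau),\qquad c(n)=H(pn)-pH(n/p),$$
is a holomorphic modular form of weight $3/2$ on $\Gamma_0(4p)$ with character $\chi_{4p}$.

For $n\geq 1$ and $K=\mathbb Q(\sqrt{-pn})$, formula (1) gives
$$c(n)=(1-\chi_K(p))\,\frac{2h_K}{w_K}\prod_{r\ne p}\lambda_r(-pn).\tag{2}$$
Indeed, if $p\nmid n$, then $\chi_K(p)=0$ and $\lambda_p(-pn)=1$. If $p\mid n$, then $\lambda_p(-pn)-p\lambda_p(-n/p)=1-\chi_K(p)$.

Let $\Phi(n)=1$ if $-pn\in d_q\mathbb Z_q^{\times2}$ for every $q\in S$, and let $\Phi(n)=0$ otherwise. The function $\Phi$ has period $M$ and is invariant under multiplication by squares of units modulo $M$. Also $\Phi(0)=0$. If $n>0$ and $\Phi(n)=1$, then $\mathbb Q(\sqrt{-pn})\in\mathcal F$. Define
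$$F_p(\tau)=\sum_{n\ge1}\Phi(n)c(n)e(n\tau).$$

**Lemma 4.** *The form $(6F_p)^4$ lies in $M_6(\Gamma_0(pM^2))$ and has integer coefficients.*

*Proof.* Integrality follows from (2). Fourier inversion gives
$$F_p(\tau)=\sum_{j\bmod M}\widehat\Phi(j)\,g(\tau+j/M),$$
and $\widehat\Phi$ is also invariant under squares of units.

Let $\gamma\in\Gamma_0(pM^2)$ have bottom row $(c,d)$, and put $j'=d^2j$. The matrix
$$\begin{pmatrix}1&j/M\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-j'/M\\0&1\end{pmatrix}$$
is integral, with bottom row $(c,\,d-j'c/M)$.

The multiplier of $g$ is the fourth root of unity $\nu(c,d)=\chi_{4p}(d)\left(\frac cd\right)\epsilon_d^{-3}$, where $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod4$. For fixed $c\ne0$ it depends only on $d$ modulo $4c/M^2$, and this number divides $c/M$. So the two matrices have the same multiplier. The same is trivially true when $c=0$. Hence
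$$g(\gamma\tau+j/M)=\nu(c,d)(c\tau+d)^{3/2}g(\tau+j'/M).$$
Summing over $j$ gives $F_p(\gamma\tau)=\nu(c,d)(c\tau+d)^{3/2}F_p(\tau)$. Holomorphy at the cusps is inherited from $g$. ∎

**Lemma 5.** *For every prime $p\notin S$ there is $K\in\mathcal F$ with $\ell\nmid h_K$ such that either*

* *$p\mid d_K$ and $|d_K|\le Ap(p+1)$, or*
* *$p$ is inert in $K$ and $|d_K|\le2A$.*

*Proof.* Apply Proposition 3 with an additional ramified condition at $p$. It gives $K'\in\mathcal F$ with $p\mid d_{K'}$ and $\ell\nmid h_{K'}$. By (2), the coefficient of $F_p$ at $|d_{K'}|/p$ is nonzero modulo $\ell$.

Let $n$ be the first index at which $F_p$ has a nonzero coefficient modulo $\ell$. Sturm's theorem [St] is the valence bound modulo $\ell$: an integral form of weight $k$ on $\Gamma$ that is nonzero modulo $\ell$ has order at most $k[\mathrm{SL}_2(\mathbb Z):\Gamma]/12$ modulo $\ell$. The index of $\Gamma_0(pM^2)$ is $8A(p+1)$. Lemma 4 therefore gives $4n\le4A(p+1)$.

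Put $K=\mathbb Q(\sqrt{-pn})\in\mathcal F$. By (2), $\ell\nmid h_K$ and $p$ does not split in $K$. Write $pn=|d_K|u^2$ with $u\in\mathbb Z$. Then $|d_K|\le Ap(p+1)$. If $p$ is inert, then $p\mid u$, so $|d_K|\le n/p\le2A$. ∎

Taking $p=p_0$ proves Theorem 1(a).

For (b), put $L=\lfloor2A\rfloor!$ and $Y=\sqrt{X/(2A)}$, and let $X$ be large. A prime $p\equiv1\pmod L$ splits in every $K$ with $|d_K|\le2A$. By Lemma 5, each such prime in $(Y/2,Y]$ divides the discriminant of some $K\in\mathcal F$ with $\ell\nmid h_K$ and $|d_K|\le X$.

There are $\gg_L Y/\log Y$ such primes. Once $(Y/2)^3>X$, each discriminant is divisible by at most two of them. No constant here depends on $\ell$, so (b) follows. ∎

## 3. An isolated newform

Fix $\ell\ge5$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_\ell$. Congruences are taken modulo the maximal ideal of $\overline{\mathbb Z}_\ell$. Let $\varepsilon$ be the $\ell$-adic cyclotomic character, and let $G_p\supset I_p$ be decomposition and inertia groups.

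All newforms have weight $2$ and trivial character. We call a newform *unramified at $p$* if its local representation at $p$ is unramified. We call it *Steinberg at $p$* if that representation is a twist, possibly ramified, of the Steinberg representation.

We use the following facts about the Galois representation $\rho_g$ of a newform $g$. They hold for all $p$, including $p=\ell$, by local–global compatibility ([Ca], [Sa]; see also [DDT, Theorem 3.1]).

**(G1)** If $g$ is Steinberg at $p$, then $\rho_g|_{G_p}\sim\eta\otimes\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$ with $\eta^2=1$.

**(G2)** Suppose $g$ is unramified at $p$. If $p\ne\ell$, then $\rho_g$ is unramified at $p$, with Frobenius trace $a_p(g)$ and $|a_p(g)|\le2\sqrt p$. If $p=\ell$, then its reduction is finite flat at $\ell$.

**(G3)** If $\rho_g|_{I_p}\sim\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$, then at $p$ the form $g$ is unramified or an unramified twist of Steinberg.

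We also use the theorems of Wiles and Taylor–Wiles (see [DDT, §3]).

**(W)** Semistable elliptic curves over $\mathbb Q$ are modular. Moreover, let $\rho:G_{\mathbb Q}\to\mathrm{GL}_2(\mathbb Z_\ell)$ be continuous and finitely ramified, with determinant $\varepsilon$ and with surjective, modular reduction. If $\rho|_{I_p}\sim\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$ for every $p$, then $\rho$ comes from a newform.

**Proposition 6.** *Let $S$ be a finite set of primes containing $2,3,\ell$. There are coprime squarefree integers $N,Q$ and a newform $f$ of level $NQ$ with the following properties.*

1. *$N$ is divisible by every prime in $S$ and by some prime outside $S$.*
2. *The reduction of $\rho_f$ is absolutely irreducible.*
3. *Let $g$ be a newform that is unramified outside $NQ$, Steinberg at all $p\mid Q$, and unramified or Steinberg at each odd $p\mid N$. If $a_p(g)\equiv a_p(f)$ for all $p\nmid NQ$, then $g=f$.*

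Property 3 imposes no condition on $g$ at $2$. The proof takes five steps.

### Step 1. The residual representation

Choose a prime $r\notin S$ with $r\equiv3\pmod4$ and $\left(\frac{-r}\ell\right)=-1$. Consider the arithmetic progression of positive integers $t$ with
$$t\equiv p\pmod{p^2}\quad(p\in S),\qquad 864t\equiv-1\pmod r.$$
The number $N=t(1+432t)$ is prime to $r$ and is exactly divisible by each $p\in S$.

For any other prime $p$, the condition $p^2\mid N$ puts $t$ in one of two classes modulo $p^2$. For $t\le Z$ it also forces $p\ll\sqrt Z$. Since $\sum_{p\ge5}2p^{-2}<1$, we can choose $t$ with $N$ squarefree. The factor $1+432t$ has a prime divisor outside $S$, so property 1 holds.

The curve
$$E:\ y^2+xy=x^3+t$$
has $c_4=1$, $c_6=-1-864t$ and discriminant $-N$. It is therefore semistable. Let $\bar\rho$ be the representation on $E[\ell]$.

For $p\mid N$, Tate's uniformization gives
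$$\bar\rho|_{G_p}\sim\eta_p\otimes\begin{pmatrix}\bar\varepsilon&*\\0&1\end{pmatrix},\tag{3}$$
where $\eta_p$ is unramified and $\eta_p^2=1$. The extension class is the Kummer class of an element of valuation $1$. So the extension is non-split. It is ramified if $p\ne\ell$, and it is not finite flat if $p=\ell$ [DDT, §2.2].

Modulo $r$, the curve has $j=1728$ and is supersingular. Frobenius at $r$ thus has characteristic polynomial $x^2+r$, which is irreducible modulo $\ell$. The group $\bar\rho(I_2)$ has order $\ell$. An irreducible subgroup of $\mathrm{GL}_2(\mathbb F_\ell)$ of order divisible by $\ell$ contains $\mathrm{SL}_2(\mathbb F_\ell)$ [Se, Proposition 15]. Since $\det\bar\rho=\bar\varepsilon$, the representation $\bar\rho$ is surjective.

### Step 2. Local conditions

Call a prime $p\nmid N$ *admissible* if $\bar\rho(\mathrm{Frob}_p)\sim\mathrm{diag}(2,1)$. Then $p\equiv2\pmod\ell$, and (3) holds with $\eta_p=1$ and $*=0$.

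Let $p$ divide $N$ or be admissible. Call a lift $\varrho$ of $\bar\rho|_{G_p}$ *special* if in some basis it has the form $\eta_p\otimes\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$.

Since $\bar\rho(G_p)$ is not scalar, the first basis vector spans the module generated by the images of all $\eta_p(\sigma)\varrho(\sigma)-1$. This *line of $\varrho$* is therefore canonical and compatible with reduction.

Let $W=\mathrm{ad}^0\bar\rho$. The trace pairing identifies its Tate dual with $W(1)$. Let $\mathfrak n_p\cong\mathbb F_\ell(1)$ be the strictly upper triangular matrices in the basis (3), and put
$$L_p=\operatorname{im}\big(H^1(G_p,\mathfrak n_p)\to H^1(G_p,W)\big).$$

Write $h^i=\dim H^i(G_p,\cdot)$. The two-dimensional module $W/\mathfrak n_p$ contains a trivial line. It is not a trivial module, because the upper triangular group modulo scalars acts faithfully on it. Hence $h^0(W/\mathfrak n_p)=1$.

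Kummer theory gives $h^1(\mathfrak n_p)-h^0(\mathfrak n_p)=1+\delta_{p=\ell}$. The long exact sequence of $0\to\mathfrak n_p\to W\to W/\mathfrak n_p\to0$ now yields
$$\dim L_p-h^0(W)=\delta_{p=\ell}.\tag{4}$$

If $p$ is admissible, then $W=\mathbb F_\ell(1)\oplus\mathbb F_\ell\oplus\mathbb F_\ell(-1)$ as a $G_p$-module. As $p^2\not\equiv1\pmod\ell$, the three summands have $h^1=1,1,0$. Thus
$$H^1(G_p,W)=L_p\oplus H^1_{\rm ur}(G_p,W),\tag{5}$$
and both summands are lines.

### Step 3. Killing the Selmer group

Let $Q$ be a product of distinct admissible primes. Let $G_{NQ}$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $NQ\infty$. Define
$$\mathrm{Sel}_Q\subset H^1(G_{NQ},W),\qquad \mathrm{Sel}_Q^*\subset H^1(G_{NQ},W(1))$$
by the local conditions $L_p$ and $L_p^\perp$, respectively, at all $p\mid NQ$.

Neither $W$ nor $W(1)$ has global invariants. Complex conjugation fixes exactly a line in $W$. The Greenberg–Wiles formula [DDT, §2.3] and (4) give
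$$\dim\mathrm{Sel}_Q-\dim\mathrm{Sel}_Q^*=-1+\sum_{p\mid NQ}\big(\dim L_p-\dim H^0(G_p,W)\big)=0.\tag{6}$$

**Claim.** *Some $Q$ has $\mathrm{Sel}_Q=\mathrm{Sel}_Q^*=0$.*

Put $\Gamma=\mathrm{GL}_2(\mathbb F_\ell)$. The $\Gamma$-modules $W$ and $W(1)=W\otimes\det$ are simple. The scalar matrix $2$ acts on them by $1$ and $4$. So they are not isomorphic, and $H^1(\Gamma,W(1))=0$.

We also have $H^1(\Gamma,W)=0$. To see this, let $P$ be the upper triangular subgroup, which has index prime to $\ell$. Let $\alpha$ be its character on the strictly upper triangular line $\mathfrak n$. For a character $\xi$ of $P$, the group $H^1(P,\xi)$ is a line if $\xi=\alpha$ and is zero otherwise.

The constituents $1,\alpha^{-1}$ of $W/\mathfrak n$ differ from $\alpha$, because $\ell\ge5$. Hence $H^1(P,W/\mathfrak n)=0$. Since $H^0(P,W)=0$ and $H^0(P,W/\mathfrak n)\ne0$, the connecting map to the line $H^1(P,\mathfrak n)$ is surjective. Thus $H^1(P,W)=0$, and so $H^1(\Gamma,W)=0$.

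Now suppose $\mathrm{Sel}_Q\ne0$. By (6), there are cocycles $c,c^*$ representing nonzero classes in $\mathrm{Sel}_Q$ and $\mathrm{Sel}_Q^*$. Put $F=\mathbb Q(E[\ell])$. By inflation–restriction, both cocycles restrict to nonzero equivariant homomorphisms on $G_F$. The two modules are simple and non-isomorphic, so
$$(c,c^*):G_F\to W\oplus W(1)$$
is surjective.

Choose $\sigma$ with $\bar\rho(\sigma)=\mathrm{diag}(2,1)$. It has the eigenvalue $1$ on both modules. After multiplying $\sigma$ by an element of $G_F$, we may assume
$$c(\sigma)\notin(\sigma-1)W,\qquad c^*(\sigma)\notin(\sigma-1)W(1).$$
Chebotarev's theorem then gives an admissible $p\nmid Q$ at which both classes have nonzero restriction. In particular, $c^*|_{G_p}$ spans the line $H^1_{\rm ur}(G_p,W(1))=H^1_{\rm ur}(G_p,W)^\perp$.

Let $b\in\mathrm{Sel}_{Qp}$. Its local pairing with $c^*$ vanishes at every place other than $p$. By global reciprocity it also vanishes at $p$. So $b|_{G_p}$ lies in $L_p\cap H^1_{\rm ur}(G_p,W)$, which is zero by (5).

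Thus $\mathrm{Sel}_{Qp}$ is a subspace of $\mathrm{Sel}_Q$ that does not contain $[c]$. Iterating and using (6) proves the Claim. Fix such a $Q$.

### Step 4. Existence of $f$

Since $\mathrm{Sel}^*_Q=0$, the Poitou–Tate sequence shows that
$$H^1(G_{NQ},W)\to\bigoplus_{p\mid NQ}H^1(G_p,W)/L_p\quad\text{is surjective},\tag{7}$$
$$H^2(G_{NQ},W)\to\bigoplus_{p\mid NQ}H^2(G_p,W)\quad\text{is injective}.\tag{8}$$

Suppose $\rho_n:G_{NQ}\to\mathrm{GL}_2(\mathbb Z/\ell^n)$ lifts $\bar\rho$, has determinant $\varepsilon$, and is special at all $p\mid NQ$. We start with $\rho_1=\bar\rho$.

By Kummer theory, $H^1(G_p,\mu_{\ell^{n+1}})\to H^1(G_p,\mu_{\ell^n})$ is surjective. Coboundaries also lift. So each $\rho_n|_{G_p}$ has a special lift $\varrho_p$ modulo $\ell^{n+1}$.

By (8), the obstruction to a global lift $\rho'$ of $\rho_n$ with determinant $\varepsilon$ vanishes. By (7), after replacing $\rho'$ by $(1+\ell^nb)\rho'$ for a global cocycle $b$, we have
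$$\rho'|_{G_p}=(1+\ell^nb_p)\varrho_p\quad\text{with }[b_p]\in L_p\qquad(p\mid NQ).$$
An $\mathfrak n_p$-valued cocycle changes only the upper right entry of $\varrho_p$, and a coboundary conjugates it. Hence $\rho_{n+1}=\rho'$ is again special at all $p\mid NQ$.

In the limit we obtain $\rho:G_{NQ}\to\mathrm{GL}_2(\mathbb Z_\ell)$. It is special at all $p\mid NQ$, because the lines are compatible. By (W), $\rho=\rho_f$ for a newform $f$.

By (G3), at each $p\mid NQ$ the form $f$ is unramified or an unramified twist of Steinberg. For $p\mid N$, the first option contradicts (G2) and Step 1. For $p\mid Q$, it would give $a_p(f)=p+1>2\sqrt p$. So $f$ has level $NQ$. Property 2 holds by Step 1.

### Step 5. Uniqueness

Let $g$ be as in property 3. Realize $\rho_g$ over the integers of a finite extension of $\mathbb Q_\ell$, with uniformizer $\varpi$ and residue field $k$. By Chebotarev and Brauer–Nesbitt, we may assume that it reduces to $\bar\rho$.

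First consider the prime $2$. The group $\rho_g(I_2)$ is pro-$\ell$. It is therefore topologically generated by the image of a tame generator, and this matrix is conjugate to its square. Its eigenvalues $\zeta$ satisfy $\zeta^4=\zeta$ and $\zeta\equiv1$. Since $\ell\ne3$, they equal $1$. By (G3), $g$ is unramified or Steinberg at $2$.

Now (G2) and Step 1 show that $g$ is Steinberg at every $p\mid N$, and hence at every $p\mid NQ$.

By (G1), $\rho_g|_{G_p}$ has a saturated stable line with character $\eta\varepsilon$, where $\eta^2=1$. For $p\mid N$, the reduction has only one stable line, so $\eta=\eta_p$. For $p\mid Q$, the character $\bar\eta\bar\varepsilon$ is $\bar\varepsilon$ or $1$. The second case is impossible because $\bar\varepsilon^2\ne1$ on $G_p$, so again $\eta=\eta_p$. Thus $\rho_g$ is special at all $p\mid NQ$.

Suppose $\rho_g\equiv\rho\pmod{\varpi^n}$ with $n\ge1$. Write
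$$\rho_g\equiv(1+\varpi^nb)\rho\pmod{\varpi^{n+1}},\qquad b\in Z^1(G_{NQ},W\otimes k).$$
At $p\mid NQ$, the lines of the two representations agree modulo $\varpi^n$. Conjugating $\rho_g|_{G_p}$ by a matrix $\equiv1\pmod{\varpi^n}$ makes them equal, and changes $b|_{G_p}$ by a coboundary. The diagonal characters agree, so the new cocycle takes values in $\mathfrak n_p\otimes k$.

Hence $[b]\in\mathrm{Sel}_Q\otimes k=0$, and a conjugate of $\rho_g$ is congruent to $\rho$ modulo $\varpi^{n+1}$. By induction, $\rho_g$ and $\rho$ have equal traces. So $g=f$, and Proposition 6 is proved. ∎

## 4. Proof of Proposition 3

Add local conditions if necessary, so that $2,3,\ell\in S$. Take $N,Q,f$ from Proposition 6.

Let $R$ consist of the primes dividing $Q$ and the primes $p\in S$ for which $K_p$ is a field. If $|R|$ is even, add one prime factor of $N$ outside $S$. Let $B$ be the quaternion algebra over $\mathbb Q$ ramified exactly at $R\cup\{\infty\}$.

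Write $\widehat B^\times$ for its finite idele group, and $O_p$ for the maximal order of $B_p$ when $p\in R$. Put $\operatorname{disc}c=\operatorname{trd}(c)^2-4\operatorname{nrd}(c)$.

### Congruence conditions that force the local algebras

For each $p\in S$ we choose a compact open subgroup $U_p\supset\mathbb Z_p^\times$ of $B_p^\times$ and a double coset $C_p$ of $U_p$ such that
$$\mathbb Q_p[c]\cong K_p\quad\text{for every }c\in C_p.\tag{9}$$

**(i) $K_p$ is split.** Let $U_p\subset\mathrm{GL}_2(\mathbb Z_p)$ be the Iwahori subgroup, and let $C_p=U_p\,\mathrm{diag}(p,1)\,U_p$. Every element of $C_p$ has unit trace and determinant divisible by $p$. Hensel's lemma gives (9).

**(ii) $K_p$ is a field and $p$ is odd.** Let
$$U_p=\{u\in O_p^\times:\operatorname{nrd}u\in\mathbb Z_p^{\times2}\}.$$
This subgroup is normal in $B_p^\times$, with abelian quotient. Let $C_p=c_pU_p$, where $c_p$ is chosen as follows.

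* If $K_p$ is unramified, choose $c_p\in O_p^\times$ with non-square norm. Then $\operatorname{disc}c$ is a unit for each $c\in C_p$. As $B_p$ is a division algebra, $c$ generates the unramified quadratic field.
* If $K_p=\mathbb Q_p(\sqrt\delta)$ with $v_p(\delta)=1$, choose $c_p$ of norm $-\delta$. Each $c\in C_p$ has trace divisible by $p$, so $\operatorname{disc}c\in\delta\,\mathbb Z_p^{\times2}$.

**(iii) $K_p$ is a field and $p=2$.** Choose $c_2\in B_2$ generating a copy of $K_2$. Let $U_2$ be the normal subgroup $\mathbb Z_2^\times(1+2^mO_2)$, and let $C_2=c_2U_2$. Square classes are open, so (9) holds when $m$ is large.

For $p\notin S$, let $U_p=O_p^\times$ if $p\in R$. Let $U_p$ be the Iwahori subgroup if $p\mid N$ and $p\notin R$. Otherwise let $U_p=\mathrm{GL}_2(\mathbb Z_p)$. In all these cases put $C_p=U_p$.

Set $U=\prod U_p$ and $C=\prod C_p$. Let $\mathcal M$ be the space of complex functions on the finite set $B^\times\backslash\widehat B^\times/U$. A double coset $C'$ of $U$ acts on $\mathcal M$ by
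$$(T_{C'}\phi)(x)=\sum_{c\in C'/U}\phi(xc).$$

### Traces are combinations of class numbers

**Lemma 7.** *If $C'_p=C_p$ for all $p\in S$, then $\operatorname{tr}T_{C'}$ is an integer linear combination of the numbers $h_K/w_K$ with $K\in\mathcal F$.*

*Proof.* The groups $B^\times\cap xUx^{-1}$ are finite because $B$ is definite. Summing the diagonal entries of $T_{C'}$ gives
$$\operatorname{tr}T_{C'}=\sum_{x\in B^\times\backslash\widehat B^\times/U}\frac{\#\{\gamma\in B^\times:x^{-1}\gamma x\in C'\}}{|B^\times\cap xUx^{-1}|}.$$
This counts the $B^\times$-orbits of pairs $(\gamma,xU)$ with $x^{-1}\gamma x\in C'$, each weighted by the inverse of the order of its stabilizer.

Group these finitely many orbits by the conjugacy class of $\gamma$. By (9), $\gamma$ is not central, and the imaginary quadratic field $K=\mathbb Q(\gamma)$ lies in $\mathcal F$. The centralizer of $\gamma$ is $K^\times$. So the class of $\gamma$ contributes the weighted number of $K^\times$-orbits on
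$$\{xU:x^{-1}\gamma x\in C'\}.$$

The larger group $\widehat K^\times$ acts on this set. Each of its orbits has the form $\widehat K^\times/V$, where $V=\widehat K^\times\cap xUx^{-1}$ is compact and open. In particular $V\subset\widehat O_K^\times$. Such an orbit contributes
$$\frac{|K^\times\backslash\widehat K^\times/V|}{|K^\times\cap V|}=\frac{h_K}{w_K}\,[\widehat O_K^\times:V].\qquad∎$$

### Some trace is prime to ℓ

We use the Jacquet–Langlands correspondence and multiplicity one [JL]. They give $\mathcal M=\bigoplus_\Pi\Pi^U$, a finite sum over distinct automorphic representations of $B^\times$ that are trivial at infinity. Their central characters are trivial because $U\supset\widehat{\mathbb Z}^\times$.

For $p\nmid NQ$, the Hecke operator $T_p$ acts on $\Pi^U$ by an algebraic integer $a_p(\Pi)$. There are two kinds of $\Pi$.

* $\Pi=\xi\circ\operatorname{nrd}$ with $\xi^2=1$. Then $a_p(\Pi)=\xi(p)(p+1)$.
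* $\Pi$ corresponds to a newform $g$. Then $a_p(\Pi)=a_p(g)$.

In the second case, $g$ satisfies the local hypotheses of Proposition 6(3). It is unramified outside $NQ$. At odd $p\in R$, the group $U_p$ is normal with abelian quotient, so $\Pi_p$ is a character and $g$ is Steinberg. This covers all $p\mid Q$. At the remaining odd $p\mid N$ there is an Iwahori-fixed vector, so $g$ is unramified or Steinberg.

The form $f$ transfers to a representation $\Pi_0$. For $p\in R$, its component is an unramified character of order at most $2$. For the other $p\mid N$, its component is an unramified twist of Steinberg. There the Iwahori-fixed space is a line, on which the double coset in (i) acts by $a_p(f)=\pm1$. Hence $\Pi_0^U$ is a line, and $T_C$ acts on it by $\pm1$.

For every $\Pi\ne\Pi_0$ occurring in $\mathcal M$, there is a prime $p(\Pi)\nmid NQ$ with
$$a_{p(\Pi)}(\Pi)\not\equiv a_{p(\Pi)}(f).$$
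For the first kind, this follows from Proposition 6(2), Chebotarev and Brauer–Nesbitt. For the second kind, it is Proposition 6(3).

The operator
$$\Theta=T_C\prod_{\Pi\ne\Pi_0}\big(T_{p(\Pi)}-a_{p(\Pi)}(\Pi)\big)$$
kills $\Pi^U$ for every $\Pi\ne\Pi_0$. It acts on the line $\Pi_0^U$ by a unit of $\overline{\mathbb Z}_\ell$. Thus $\operatorname{tr}\Theta$ is a unit.

On the other hand, expanding the product writes $\Theta$ as a $\overline{\mathbb Z}_\ell$-linear combination of operators $T_{C'}$ with $C'_p=C_p$ for all $p\in S$. By Lemma 7, $h_K/w_K$ must be an $\ell$-adic unit for some $K\in\mathcal F$. Since $w_K\in\{2,4,6\}$, this means $\ell\nmid h_K$.

This proves Proposition 3, and with it Theorem 1. ∎

## 5. Proof of Theorem 2

Write $T=T(a,b)$ and $G=G(a,b)$.

**Sufficiency.** We check that $\lambda_p$ is constant on $-b+a\mathbb Z_p$ for each $p\in T$. For odd $p$, all elements of this coset have the same valuation and the same square class.

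For $p=2$, write $-b=2^\beta u$ with $u$ odd, and put $\alpha=v_2(a)$. The condition $2\in T$ means that one of the following cases holds.

| Case | Value of $\lambda_2$ on the coset |
|---|---|
| $\beta$ odd, $\alpha\ge\beta+1$ | $2^{(\beta-1)/2}-1$ |
| $\beta$ even, $u\equiv3\pmod4$, $\alpha\ge\beta+2$ | $2^{\beta/2}-1$ |
| $\beta$ even, $u\equiv5\pmod8$, $\alpha\ge\beta+3$ | $3\cdot2^{\beta/2}-2$ |

By (1), $H(n)\in G\,\mathbb Z[1/6]$ for every positive $n\equiv b\pmod a$.

**Necessity.** We may assume $G\ne0$. It suffices to find, for each prime $\ell\ge5$, a positive $n\equiv b\pmod a$ with $v_\ell(H(n))=v_\ell(G)$.

For each $p\mid a$ we choose a nonzero $D_p\in-b+a\mathbb Z_p$. If $p\in T$, take $D_p=-b$. If $p\notin T$, choose $D_p$ with $\ell\nmid\lambda_p(D_p)$. This is possible for the following reasons.

* For odd $p\notin T$, the coset is $a\mathbb Z_p$. It contains nonzero squares, for which $\lambda_p$ is a power of $p$. It also contains elements of odd valuation, for which $\lambda_p\equiv1\pmod p$.
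* For $p=2\notin T$, the coset contains a nonzero square, for which $\lambda_2$ is a power of $2$.

Fix an odd prime $s\nmid a$. By Proposition 3, there is an imaginary quadratic field $K$ with $\ell\nmid h_K$ that is ramified at $s$ and satisfies
$$K\otimes\mathbb Q_p\cong\mathbb Q_p[x]/(x^2-D_p)\qquad(p\mid a).$$
Since $\lambda_p(D_p)\ne0$, we can write $D_p=d_Ku_p^2$ with $u_p\in\mathbb Z_p$. Put $u_0=\prod_{p\mid a}p^{v_p(u_p)}$.

By Dirichlet's theorem there is a prime $r\nmid a\ell$ with
$$r\equiv u_p/u_0\pmod{p^{v_p(a)}}\quad(p\mid a),\qquad\chi_K(r)=1.$$
The last condition can be met because the class of $r$ modulo $s$ is unconstrained, and changing its quadratic character changes the sign of $\chi_K(r)$.

Take $n=|d_K|u_0^2r^2$. Then $n\equiv b\pmod a$. We have $\lambda_p(-n)=\lambda_p(D_p)$ for $p\mid a$, and $\lambda_r(-n)=r$. All other local factors equal $1$. Formula (1) gives $v_\ell(H(n))=v_\ell(G)$. ∎
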